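\documentclass[prd,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\hX}{\hat{X}}

\begin{document}

\title{General Solutions and Black Holes of 2-dimensional Metric-Affine Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study 2-dimensional Metric-Affine Gravity for an arbitrary Lagrangian of the full curvature, the torsion and the Weyl vector. We prove that, under a non-degeneracy condition, the vacuum field equations are equivalent to one second-order equation for one scalar, from which the metric and the connection follow without integration. If the Lagrangian does not contain the Weyl vector this equation is algebraic, and the generic solution has neither an integration constant nor a symmetry. If it does not contain the homothetic curvature a Birkhoff theorem holds, even in the presence of shear curvature. We then apply these results to the quadratic theory recently proposed by Iosifidis. For every value of the couplings we determine whether its regular solutions are absent, are rigid, obey Birkhoff's theorem or carry exactly one propagating degree of freedom. We also obtain exact black holes, including asymptotically AdS ones. Finally, we show that the complete quadratic action generically has three degrees of freedom.
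\end{abstract}

\maketitle
\allowdisplaybreaks

\section{Introduction}

Two dimensions are among the few settings in which nonlinear gravitational field equations can be solved in full. The Einstein-Hilbert term is topological there, so that one needs either a dilaton \cite{Teitelboim,Jackiw} or a richer geometry in order to have field equations at all.\footnote{The dilaton models are reviewed in \cite{GKV}.} For a metric-compatible connection with torsion the outcome has long been known. Both the quadratic model \cite{KV} and the general function of curvature and torsion \cite{Mielke} have no local degrees of freedom, and their generic solution has a Killing vector and one mass parameter. These facts are explained by the Poisson sigma model formulation \cite{Ikeda,SS}.

Much less is known once non-metricity is allowed. The curvature then acquires three more components, one homothetic and two of shear type. After the torsion-free model of \cite{DT}, Obukhov \cite{Obukhov} integrated a theory quadratic in the scalar curvature, the torsion and the non-metricity. He remarked that squares of the three new components spoil integrability in general. Adak and Grumiller \cite{AG} reproduced these models from a Poisson sigma model with pure-trace non-metricity. Recently Iosifidis \cite{Iosifidis} expressed the whole curvature through the Ricci tensor and proposed the action
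\beq
S=\frac12\int d^2x\sqrt{-g}\Big[R-2\Lambda+a_1R^2+a_2R_{\mu\nu}R^{\mu\nu}+a_3R_{\mu\nu}R^{\nu\mu}+b_1S_\mu S^\mu+b_2Q_\mu Q^\mu\Big], \label{S}
\eeq
to which we have added a cosmological constant. He examined the cases $a_2=a_3=0$ and $a_3=-a_2$, in both of which the shear curvature drops out of the action. The integrability and the black holes of the general theory were left as open questions.

In this note we answer these questions, using a reduction that is valid for any Lagrangian of the curvature, the torsion and the Weyl vector. Two ideas are borrowed. Solving part of the field equations algebraically for the gauge fields, and integrating the rest in Eddington-Finkelstein form, is the standard technique of Poisson sigma models \cite{SS,KS}. Using two scalars as coordinates in order to reach a single equation is due to Navarro \cite{Navarro}, who did so for dilaton gravity with a conformally coupled scalar. We also note that topological 2-dim models without Killing vectors were constructed, by other means, in \cite{Strobl}.

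All statements are local, in vacuum and in Lorentzian signature. By a symmetry we mean a vector field preserving both the metric and the connection. A theory has $k$ local degrees of freedom if its solutions, modulo gauge transformations, depend on $2k$ free functions of one variable.

\subsection{The Metric-Affine setup}

We use the tensor conventions of \cite{Iosifidis}, namely $Q_{\alpha\mu\nu}=-\nabla_\alpha g_{\mu\nu}$, $Q_\alpha=Q_{\alpha\mu}{}^{\mu}$, $S_{\mu\nu}{}^\lambda=\Gamma^\lambda{}_{[\mu\nu]}$, $S_\mu=S_{\mu\lambda}{}^{\lambda}$ and $R_{\nu\beta}=R^\mu{}_{\nu\mu\beta}$, but work in a null coframe:
\beq
g=2e^+e^-,\qquad \eta=e^+\wedge e^-,\qquad \eta_a=\epsilon_{ab}e^b,\qquad \epsilon_{+-}=1 .
\eeq
Thus $\xi\wedge\eta_a=\xi_a\eta$ for any 1-form $\xi=\xi_ae^a$. The independent fields are the column $e=(e^+,e^-)^T$ and the connection matrix $\Gamma$. Varying them is equivalent to varying the metric and the affine connection \cite{Hehl}. We write
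\beq
\mathbf R=d\Gamma+\Gamma\wedge\Gamma=F\eta,\qquad T=de+\Gamma\wedge e=t\,\eta,
\eeq
\beq
\Gamma=\begin{pmatrix}A+\omega&\Omega^+\\ \Omega^-&A-\omega\end{pmatrix},\qquad
F=\begin{pmatrix}f+r&z^+\\ z^-&f-r\end{pmatrix}.
\eeq
Here $\omega$ is a Lorentz connection and $\Omega^\pm$ is the trace-free non-metricity. The component $f$ is the homothetic curvature, $dA=f\eta$, and $z^\pm$ is the shear curvature. The dictionary with the tensors in (\ref{S}) is
\beq
Q_a=4A_a,\qquad S_\pm=\mp\tfrac12t^\mp,\qquad R_{+-}=r+f,\qquad R_{-+}=r-f,\qquad R_{--}=z^+,\qquad R_{++}=-z^- , \label{dict}
\eeq
so that $R=2r$. Lorentz transformations act as $e^\pm\to\lambda^{\pm1}e^\pm$ with $\lambda\neq0$. For two covectors we put $\langle V,V'\rangle=V_+V'_--V_-V'_+$.

\section{Field equations in 2-dimensions}

Consider the action $\int L\eta$, where $L(F,t,A_a)$ is any smooth Lorentz-invariant function. We define the momenta, a matrix $\Phi$, a row $X$ and a column $M$, by
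\beq
dL=\tr(\Phi\,dF)+X\,dt+M^adA_a,\qquad
\Phi=\begin{pmatrix}\frac12(Y+\phi)&Z_-\\ Z_+&\frac12(Y-\phi)\end{pmatrix}.
\eeq
Then $\phi$, $Y$ and $Z_\pm$ are the derivatives of $L$ with respect to $r$, $f$ and $z^\pm$. We do not assume that these relations can be inverted. We also set
\beq
W=\tr(\Phi F)+Xt-L,\qquad m=M^a\eta_a=m_ae^a,\qquad K^a{}_b=[F,\Phi]^a{}_b+t^aX_b-M^aA_b .
\eeq
Lorentz invariance of $L$ is the identity $K^+{}_+=K^-{}_-$.

The variation of the Lagrangian is
\beq
\delta(L\eta)=\tr(\Phi\,\delta\mathbf R)+X\,\delta T-W\delta e^a\wedge\eta_a+\big(\tfrac12\tr\delta\Gamma-A_a\delta e^a\big)\wedge m .
\eeq
Using $\delta\mathbf R=D\delta\Gamma$ and $\delta T=D\delta e+\delta\Gamma\wedge e$, it equals $\tr(\delta\Gamma\wedge C)+\delta e^a\wedge E_a$ up to an exact form. The field equations are therefore
\beq
C:=D\Phi+eX+\tfrac12m\,\mathbf 1=0,\qquad E_a:=DX_a-W\eta_a-A_am=0, \label{FE}
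\eeq
with $D\Phi=d\Phi+[\Gamma,\Phi]$ and $DX=dX-X\Gamma$.

Let $\Phi_0$ be the traceless part of $\Phi$ and let $\hX=X\Phi_0$. Our analysis rests on the three scalars
\beq
Y=\tr\Phi,\qquad N=\tr\Phi_0^2=\tfrac12\phi^2+2Z_+Z_-,\qquad P=\langle\hX,X\rangle=\phi X_+X_-+Z_+X_-^2-Z_-X_+^2 .
\eeq
We work where $P\neq0$, that is, where $X$ and $\hX$ form a basis of covectors. This is the analogue of the non-degenerate torsion sector of \cite{Mielke,Obukhov}. We expand $A_a=\lambda_1X_a+\lambda_2\hX_a$ and define
\beq
\vartheta=Xe,\qquad \pi_Y=-2\lambda_1P,\qquad \pi_N=W-\lambda_2P,\qquad \Delta=2\langle X+m,\hX\rangle .
\eeq

\section{Reduction to a single equation}

We now regard $(F,t,A_a)$ as independent functions and ask when they come from a solution.

\begin{theorem}\label{T1}
Let $e$ be a coframe and let $(F,t,A_a)$ be fields with $P\neq0$. There is a connection with curvature $F\eta$, torsion $t\eta$ and trace $2A_ae^a$ that solves (\ref{FE}) if and only if
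\begin{gather}
K^+{}_-=K^-{}_+=0, \label{K}\\
dY=-\vartheta-m,\qquad dN=-2\hX e,\qquad dP=\pi_N\,dN+\pi_Y\,dY, \label{YNP}\\
dm=(2W-\tr K)\,\eta, \label{dm}
\end{gather}
and $dA=f\eta$. The last condition follows from the others wherever $\Delta\neq0$. The connection is unique and is given by
\beq
\Gamma=\Xi^{-1}(d\Xi-\Theta),\qquad \Xi=\begin{pmatrix}X\\ \hX\end{pmatrix},\qquad
\Theta=\begin{pmatrix}\Theta_1\\ \Theta_1\Phi_0-\frac12\vartheta X\end{pmatrix},\qquad (\Theta_1)_a=W\eta_a+A_am. \label{Gamma}
\eeq
\end{theorem}

\begin{proof}
Firstly, we show that (\ref{YNP}) is the condition for solving $C=E=0$ for the traceless part of $\Gamma$. Take any $\Gamma$ with trace $2A$. For any matrix $G$ one has $\langle VG,V'\rangle+\langle V,V'G\rangle=\tr G\,\langle V,V'\rangle$, which gives
\beq
dP-2PA=\langle XD\Phi_0,X\rangle+2\langle\hX,DX\rangle .
\eeq
Denoting by $C_0$ the traceless part of $C$, we find
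\begin{gather}
\tr C=dY+\vartheta+m,\qquad 2\,\tr(\Phi_0C)=dN+2\hX e,\nonumber\\
\langle XC_0,X\rangle+2\langle\hX,E\rangle=dP-2PA+2W\hX e-2\lambda_1Pm . \label{three}
\end{gather}
Since $A=\lambda_1\vartheta+\lambda_2\hX e$, the three right-hand sides vanish exactly when (\ref{YNP}) holds.

The left-hand sides are the differentials of $Y$, $N$ and $P$, as functions on the 6-dimensional space of pairs $(\Phi,X)$, evaluated on the vector $(C,E)$. For $P\neq0$ these differentials are independent, so their common kernel has dimension three. Adding a traceless $G$ to $\Gamma$ shifts $(C,E)$ by $([G,\Phi],-XG)$. This shift lies in the kernel, because the right-hand sides of (\ref{three}) do not change. It vanishes only for $G=0$, because $[G,\Phi]=0=XG$ implies $\hX G=0$. The shifts therefore fill the kernel. Hence (\ref{YNP}) holds if and only if there is a $\Gamma$ with $C=E=0$, and this $\Gamma$ is unique. It obeys $DX=\Theta_1$ and $XD\Phi_0=-\frac12\vartheta X$, so that $D\Xi=\Theta$, which is (\ref{Gamma}). From (\ref{YNP}) we also obtain
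\beq
\vartheta\wedge dN=2P\,\eta,\qquad dY\wedge dN=\Delta\,\eta . \label{wedge}
\eeq

It remains to decide when the residuals $\mathcal R=\mathbf R-F\eta$ and $\mathcal T=T-t\eta$ of this connection vanish. We have $DC=[\mathbf R,\Phi]+TX-e\wedge DX+\frac12dm\,\mathbf 1$. Substituting $DX=\Theta_1$, the identity $DC=0$ becomes
\beq
[\mathcal R,\Phi]+\mathcal TX+(K-W\mathbf 1)\eta+\tfrac12dm\,\mathbf 1=0 . \label{id1}
\eeq
For $\mathcal R=\mathcal T=0$ this gives (\ref{K}) and (\ref{dm}), which proves necessity.

Conversely, assume (\ref{K}) and (\ref{dm}). Then $K=\frac12(\tr K)\mathbf 1$, and (\ref{id1}) reduces to $[\mathcal R,\Phi]+\mathcal TX=0$. Its trace, and its trace against $\Phi_0$, give $X\mathcal T=\hX\mathcal T=0$. So $\mathcal T=0$, and $\mathcal R$ commutes with $\Phi_0\neq0$. Therefore
\beq
\mathcal R=(\rho_0\mathbf 1+\rho_1\Phi_0)\eta,\qquad \rho_0\eta=dA-f\eta .
\eeq
Next we use the identity $DE_a=0$, which reads
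\beq
-(X\mathbf R)_a-dW\wedge\eta_a-WD\eta_a-DA_a\wedge m-A_adm=0 . \label{DE}
\eeq
The definition of $W$ gives $dW=\tr(FD\Phi)+(DX)t-M^bDA_b+\tr(\Gamma K)$, where now $\tr(\Gamma K)=A\,\tr K$. Using $C=E=0$ and $T=t\eta$, we find
\begin{align}
-dW\wedge\eta_a&=\big[(XF)_a+fm_a+W\epsilon_{ab}t^b-A_bt^b\,m_a-A_a\tr K\big]\eta+M^bDA_b\wedge\eta_a,\nonumber\\
-WD\eta_a&=W(2A_a-\epsilon_{ab}t^b)\eta,\nonumber\\
-A_adm&=A_a(\tr K-2W)\eta,\nonumber\\
M^bDA_b\wedge\eta_a-DA_a\wedge m&=-m_a(dA-A_bt^b\eta).
\end{align}
Adding these, (\ref{DE}) becomes $(X\mathcal R)_a=-\rho_0m_a\eta$, that is, $\rho_0(X_a+m_a)+\rho_1\hX_a=0$. If $\Delta\neq0$ the two covectors are independent and $\rho_0=\rho_1=0$. If instead $dA=f\eta$ is assumed, then $\rho_0=0$, and $\rho_1=0$ because $\hX\neq0$. In either case $\mathcal R=0$, as stated.
\end{proof}

Let $\mathcal C$ be the set of values $(F,t,A_a)$ that satisfy (\ref{K}) and $P\neq0$, modulo Lorentz transformations. Its expected dimension is $8-2-1=5$.

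\begin{cor}\label{C1}
Suppose that $(N,Y,P,\pi_N,\pi_Y)$ are coordinates on an open subset of $\mathcal C$ on which $\Delta\neq0$. Then the solutions with values in this subset correspond one-to-one, locally and modulo gauge, to the solutions $P(N,Y)$ of the quasilinear second-order equation
\beq
\boxed{\partial_Nm_Y-\partial_Ym_N=\frac{\tr K-2W}{\Delta}} \label{master}
\eeq
Here $m=m_NdN+m_YdY$, and all quantities are evaluated at $\pi_N=\partial_NP$, $\pi_Y=\partial_YP$. The metric and the connection follow from $P(N,Y)$ without integration.
\end{cor}

\begin{proof}
By (\ref{wedge}), $N$ and $Y$ are coordinates on spacetime. The first two equations in (\ref{YNP}) are then linear equations for the coframe, with determinant proportional to $\Delta$. The third says that $\pi_N$ and $\pi_Y$ are the partial derivatives of $P$. The only condition left in Theorem \ref{T1} is (\ref{dm}), which is (\ref{master}).
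\end{proof}

\section{Two classes of integrable theories in 2-dim}

There are two wide classes of Lagrangians for which no partial differential equation is left to solve.

\subsection{Theories of curvature and torsion}

For $L=L(F,t)$, let $\Sigma$ be the set of values $(F,t)$ with $K=W\mathbf 1$ and $P\neq0$, modulo Lorentz transformations. These are three equations for five invariants, so $\Sigma$ is generically a surface.

\begin{theorem}\label{T2}
For any Lagrangian $L(F,t)$, the solutions with $P\neq0$ are, locally, exactly the surfaces in $\Sigma$ on which $dY\wedge dN\neq0$. The coframe is
\beq
e=-\Xi^{-1}\begin{pmatrix}dY\\ \frac12dN\end{pmatrix}, \label{erigid}
\eeq
and the connection is (\ref{Gamma}) with $m=0$. No such solution has a symmetry. If $\Sigma$ is itself a surface, the solution contains no integration constant.
\end{theorem}

\begin{proof}
Here $m=0$ and $\Delta=-2P\neq0$. Equations (\ref{K}) and (\ref{dm}) together say that $K=W\mathbf 1$. The first two equations in (\ref{YNP}) are (\ref{erigid}), which defines a coframe exactly when $dY\wedge dN\neq0$. Since $L$ does not involve $A_a$, the third only determines $A=(dP-WdN)/(2P)$. Theorem \ref{T1} now gives both directions. A symmetry must annihilate the invariants $N$ and $Y$, and so it vanishes.
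\end{proof}

\textbf{Remark.} In Riemann-Cartan geometry the same class of Lagrangians gives a Killing vector and a mass \cite{Mielke}. Both disappear when the connection is varied freely, and spacetime becomes a surface in the space of its own curvature and torsion invariants.

\subsection{Theories without homothetic curvature}

Let now $L=L(r,z^\pm,t,A_a)$, so that $Y=0$. Let $\Sigma_0$ be the set of values $(r,z^\pm,t,A_a)$ satisfying (\ref{K}), $m_a=-X_a$ and $P\neq0$, modulo Lorentz transformations. Its expected dimension is $7-4-1=2$.

\begin{theorem}[Birkhoff]\label{T3}
Suppose that $(N,P)$ are coordinates on an open subset of $\Sigma_0$, and put $w=\pi_N$ and $\bar w=(2W-\tr K)/(2P)$. The solutions with values in this subset form the one-parameter family
\beq
\frac{dP}{dN}=w(N,P),\qquad e=\Xi^{-1}\begin{pmatrix}\exp\big(\int\bar w\,dN\big)\,d\zeta\\ -\frac12dN\end{pmatrix}, \label{birk}
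\eeq
with connection (\ref{Gamma}). Each of them has the symmetry $\partial_\zeta$.
\end{theorem}

\begin{proof}
For $Y=0$ the first equation in (\ref{YNP}) is $m=-\vartheta$, so the fields lie in $\Sigma_0$. The third is the ordinary differential equation in (\ref{birk}), and $dN\neq0$ by (\ref{wedge}). All invariants are thus functions of $N$, and in a suitable Lorentz gauge so are all components of the fields. By (\ref{wedge}), equation (\ref{dm}) reads $d\vartheta=\bar w\,dN\wedge\vartheta$. Hence $\exp(-\int\bar w\,dN)\,\vartheta$ is closed, and we call it $d\zeta$. This gives the coframe. Finally, $f$ enters none of the other equations, so $dA=f\eta$ merely defines it. The converse follows from Theorem \ref{T1}.
\end{proof}

\section{The Quadratic Theory}

We now turn to (\ref{S}). By (\ref{dict}) its Lagrangian is
\beq
L=r-\Lambda+\tfrac12\alpha r^2+\tfrac12\beta f^2+\gamma z^+z^-+\tau\,t^+t^-+\mu A_+A_- ,
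\eeq
\beq
\alpha=4a_1+2(a_2+a_3),\qquad \beta=2(a_3-a_2),\qquad \gamma=-(a_2+a_3),\qquad \tau=-\tfrac14b_1,\qquad \mu=16b_2 .
\eeq
The momenta are $\phi=1+\alpha r$, $Y=\beta f$, $Z_\pm=\gamma z^\mp$, $X_\pm=\tau t^\mp$ and $m=\mu(A_-e^--A_+e^+)$. We abbreviate
\beq
p=X_+X_-,\qquad h=\phi-2\gamma r,\qquad U=\Lambda+\tfrac12\alpha r^2+\tfrac12\beta f^2+\gamma z^+z^- .
\eeq
For $\tau\neq0$ one has $W=U+p/\tau-\mu A_+A_-$, and (\ref{K}) and (\ref{dm}) become\footnote{For $a_2=a_3=\Lambda=0$ these equations lead to $S_\mu=-4a_1\partial_\mu R/b_1$ and $2\Box_gR+R^2=0$. The signs differ from those printed in \cite{Iosifidis}, whose field equations we do not use.}
\beq
hz^\mp=\mp\Big(\frac{X_\pm^2}{\tau}-\mu A_\pm^2\Big),\qquad dm=2U\eta . \label{quad}
\eeq
We call a solution regular if $hP\neq0$.

\begin{theorem}\label{T4}
The theory (\ref{S}) has no regular solutions in the four degenerate cases
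\beq
\tau=0;\qquad \alpha=\gamma=0;\qquad \mu=\alpha\beta\gamma=0;\qquad \alpha=\beta=0,\ \ \tau=\mu . \label{deg}
\eeq
For all other couplings exactly one of the following holds.
\begin{enumerate}
\item[(A)] $b_2=0$. Every regular solution is locally a piece of the quadric (\ref{quadric}) with the metric (\ref{grigid}). It has no integration constant and no symmetry.
\item[(B)] $b_2\neq0$ and $a_2=a_3$. The generic regular solution is the one-parameter family (\ref{ODE})--(\ref{conn}), which has a Killing vector. There are no local degrees of freedom.
\item[(C)] $b_2\neq0$ and $a_2\neq a_3$. Corollary \ref{C1} applies on a dense open subset of $\mathcal C\cap\{h\neq0\}$, and there is exactly one local degree of freedom. Near generic points with $A_a=0$, equation (\ref{master}) is strictly hyperbolic.
\end{enumerate}
\end{theorem}

We first dispose of (\ref{deg}). If $\tau=0$ then $X=0$ and $P=0$. If $\alpha=\gamma=0$ then $N=\frac12$, which contradicts (\ref{wedge}). If $\mu=0$, then $U=0$ and $N$, $Y$ must be independent. This fails for $\beta=0$, since then $Y=0$. It also fails for $\gamma=0$ or $\alpha=0$, since $U=0$ is then a relation between $Y$ and $N$. In the last case, $m=-\vartheta$ and (\ref{quad}) give $z^\pm=0$, so again $N=\frac12$.

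The rest of the proof occupies the next three subsections. In each we meet a shear curvature of the form $z^\mp=\mp\kappa X_\pm^2/h$ with a constant $\kappa$. We then put
\beq
\sigma=\frac{\gamma\kappa}{h},\qquad s=2\sigma p,\qquad u=\phi-s,\qquad \theta=X_+e^+-X_-e^- .
\eeq
Since $Z_\pm=\mp\sigma X_\pm^2$, it follows that
\beq
\hX_\pm=\pm\tfrac12uX_\pm,\qquad N=\tfrac12(\phi^2-s^2),\qquad P=pu,\qquad dN=-u\theta,\qquad g=\frac{\vartheta^2-\theta^2}{2p}. \label{common}
\eeq
Using $\partial_rs=-(\alpha-2\gamma)s/h$ and $\partial_ps=s/p$, we also find
\beq
J:=\frac{\partial(N,P)}{\partial(r,p)}=u\Big[\alpha u+(\alpha-2\gamma)\frac{s^2}{h}\Big]. \label{J}
\eeq
This vanishes identically only if $\alpha=\gamma\kappa=0$.

\subsection{The case $b_2=0$}

Here $\alpha\beta\gamma\tau\neq0$, Theorem \ref{T2} applies, and $\kappa=1/\tau$. We trade $p$ for $s$ through $p=\tau sh/(2\gamma)$. Since $\gamma z^+z^-=-s^2/(4\gamma)$, the surface $\Sigma$ is the part $shu\neq0$ of the quadric $U=0$,
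\beq
\Lambda+\tfrac12\alpha r^2+\tfrac12\beta f^2-\frac{s^2}{4\gamma}=0 . \label{quadric}
\eeq
This part is non-empty exactly when one of $\gamma\Lambda$, $\gamma\alpha$, $\gamma\beta$ is positive. The Jacobian of $(N,Y,U)$ with respect to $(r,f,s)$ is $\pm\alpha\beta sh/(2\gamma)\neq0$, so $dY\wedge dN\neq0$ everywhere on $\Sigma$. Inserting $\vartheta=-dY$ into (\ref{common}), we obtain
\beq
\boxed{g=\frac{\gamma}{\tau sh}\left[\beta^2df^2-\Big(\frac{\alpha\phi\,dr-s\,ds}{\phi-s}\Big)^2\right]} \label{grigid}
\eeq
restricted to (\ref{quadric}). This proves (A).

\subsection{The case $a_2=a_3$}

Here $\beta=0$ and $\mu\neq0$. The condition $m=-\vartheta$ gives $A=\theta/\mu$, and (\ref{quad}) gives
\beq
\kappa=\frac1\tau-\frac1\mu=-\frac4{b_1}-\frac1{16b_2}. \label{kappa}
\eeq
Thus $(r,p)$ are coordinates on $\Sigma_0$, and Theorem \ref{T3} applies wherever $J\neq0$. We have $\lambda_2P=2p/\mu$ and $W=U+p/\tau+p/\mu$, so that $w=U+\kappa p$ and $\bar w=U/P$. Define a coordinate $x$ by $dx=dN/u=-\theta$, and denote $d/dx$ by a prime. The functions $r(x)$ and $p(x)$ obey
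\beq
N'=u,\qquad P'=uU+\kappa P,\qquad U=\Lambda+\tfrac12\alpha r^2-\frac{\gamma\kappa^2p^2}{h^2}. \label{ODE}
\eeq
This system is autonomous, so only one of its two constants is physical.

It follows that $\exp(\int\bar w\,dN)\propto Pe^{-\kappa x}$, and we may take $\vartheta=Pe^{-\kappa x}d\zeta$. We pass to the null coordinate defined by $2dv=d\zeta-e^{\kappa x}dx/P$ and choose the gauge $X_-=1$, $X_+=p$. Then
\beq
\boxed{g=2H\,dv\,(dx+pH\,dv),\qquad H=ue^{-\kappa x}} \label{gbh}
\eeq
with $e^+=H\,dv$ and $e^-=dx+pH\,dv$.

For the connection, the equations $E_a=0$ read
\beq
dX_+-\omega X_+=X_-\Omega^-+we^-,\qquad dX_-+\omega X_-=X_+\Omega^+-we^+ .
\eeq
Inserting them into the off-diagonal part of $C=0$, namely $dZ_\pm\mp2\omega Z_\pm\pm\phi\,\Omega^\mp+X_\pm e^\mp=0$, we get
\beq
A=-\frac{dx}{\mu},\qquad \Omega^+=\frac{d\sigma+(1-2\sigma w)e^+}{u},\qquad \Omega^-=\frac{p^2d\sigma-p(1-2\sigma w)e^-}{u},\qquad \omega=p\,\Omega^+-we^+ . \label{conn}
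\eeq
A regular solution on which $J$ vanishes identically has $(r,p)$ confined to an algebraic curve. On a dense open set these are again functions of $N$, so the same formulas hold and no free function arises. This proves (B).

\textbf{Remark.} The model $a_2=a_3=0$ belongs to this class. The Klein-Gordon-like equation found for $R$ in \cite{Iosifidis} therefore does not describe a propagating mode, in agreement with \cite{Obukhov}.

\subsection{The generic case}

Let $\beta\mu\neq0$ and choose the gauge $X_-=1$. For $h\neq0$, equation (\ref{quad}) gives $z^\pm$ as rational functions of $(r,f,p,A_+,A_-)$, and these five variables are coordinates on $\mathcal C$. Consider a point with $A_a=0$, where $\kappa=1/\tau$. Since $(\alpha,\gamma)\neq(0,0)$, we have $J\neq0$ at a generic such point. Moreover $\Delta=-2P\neq0$ there.

The functions $N$, $Y$, $P$ and $W$ contain no terms linear in $A_a$. Hence the Jacobian matrix of $(N,Y,P,\pi_N,\pi_Y)$ is block triangular at this point. One block has determinant $\pm\beta J$. The other is the invertible linear map $A_a\mapsto(-\lambda_2P,-2\lambda_1P)$. So Corollary \ref{C1} applies in a neighbourhood.

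To first order in $A_a$ we have $A_\pm=(\lambda_1\pm\frac12u\lambda_2)X_\pm$. To zeroth order, $\vartheta=-dY$ and $\theta=-dN/u$. Therefore
\beq
m=-\mu\big(\lambda_1\theta+\tfrac12u\lambda_2\vartheta\big)+O(A^2)=-\frac{\mu\,\partial_YP}{2Pu}\,dN+\frac{\mu u\,(W-\partial_NP)}{2P}\,dY+O(A^2),
\eeq
where $u$ and $W$ may be evaluated at $A_a=0$ for the given $(N,Y,P)$. At the chosen point the principal part of (\ref{master}) is thus
\beq
\frac{\mu}{2Pu}\big(\partial_Y^2P-u^2\,\partial_N^2P\big).
\eeq
By continuity the equation is strictly hyperbolic nearby, and the lines of constant $N$ are non-characteristic. Such an equation has a unique local smooth solution for any smooth data $P$, $\partial_NP$ on such a line that lie in this neighbourhood \cite{CH}. Since $N$, $Y$ and $P$ are invariants, different data give geometries that are not related by an orientation-preserving diffeomorphism. We therefore have exactly two free functions of one variable.

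Finally, $\Delta$, the above Jacobian and the coefficient of $\partial_N^2P$ are rational functions on $\mathcal C$ that do not vanish identically. They are non-zero on a dense open set, and there the Cauchy-Kovalevskaya theorem gives the same count for analytic data. This proves (C) and completes the proof of Theorem \ref{T4}. \qed

\medskip
\textbf{Remark.} For $a_3=-a_2$ the master equation takes a short form. Now $\gamma=0$, $N=\frac12\phi^2$, $P=\phi p$ and $U=\Lambda+(\phi-1)^2/(2\alpha)+Y^2/(2\beta)$. Put $\psi=\ln|P|$ and $\chi=1-\frac12\mu\phi\lambda_2$, and denote partial derivatives by subscripts. Then (\ref{YNP}) gives $\lambda_1=-\frac12\psi_Y$, $\vartheta=-(dY-\frac12\mu\psi_Yd\phi)/\chi$ and
\beq
\chi^2=\mu\Big(\psi_\phi-\frac1\tau+\frac1\mu-\frac{\phi U}{P}\Big)+\frac{\mu^2}{4}\psi_Y^2 .
\eeq
Equation (\ref{master}) becomes
\beq
\partial_\phi\Big(\frac1\chi\Big)+\frac\mu2\,\partial_Y\Big(\frac{\psi_Y}{\chi}\Big)=\frac{\phi U}{P\chi},
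\eeq
which is the Euler-Lagrange equation of $\int\chi\,d\phi\,dY$. The scalar and the vector found for this model in \cite{Iosifidis} thus share a single degree of freedom.

\subsection{Black holes}

The connection (\ref{conn}) has $dA=0$, so that $f=0$. The term $\frac12\beta f^2$ then contributes neither to the momenta nor to $W$. Consequently (\ref{ODE})--(\ref{conn}) solve the theory for every $\beta$.

\begin{cor}
Let $\alpha b_1b_2\neq0$, the remaining couplings being arbitrary. For every value $r_h$ of $r$ at which $\phi$, $h$ and $\Lambda+\frac12\alpha r^2$ are non-zero, the theory (\ref{S}) has an analytic solution with a non-degenerate Killing horizon on which $R=2r_h$.
\end{cor}

\begin{proof}
At $(r,p)=(r_h,0)$ we have $J=\alpha\phi^2\neq0$, so (\ref{ODE}) has an analytic solution through this point. It has $p'=U\neq0$ there. The coframe and the connection are analytic across $p=0$. The field equations hold on both sides, and hence also at $p=0$. The norm $2pH^2$ of $\partial_v$ has a simple zero.
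\end{proof}

The system (\ref{ODE}) is elementary in two special cases. If $\gamma\kappa=0$ and $\alpha\neq0$, we may take $x=u=\phi$, and
\beq
P=e^{\kappa\phi}\Big(M_0+\int e^{-\kappa\phi}\,\phi\Big[\Lambda+\frac{(\phi-1)^2}{2\alpha}\Big]d\phi\Big),
\eeq
with $M_0$ a constant.

The second case is $a_1+a_2+a_3=0$ with $a_1\kappa\neq0$, and here the shear curvature does not vanish. We have $\alpha=2\gamma=2a_1$, $h=1$ and $s=\alpha\kappa p$, which give
\beq
P=\frac{2N-u^2}{2\alpha\kappa},\qquad w=\Lambda+\frac{2N+1-2u}{2\alpha}.
\eeq
Substituting these into $P'=uw$, with $u=N'$, we arrive at the linear equation
\beq
N''-\kappa N'+\kappa N=1-\kappa\big(\alpha\Lambda+\tfrac12\big). \label{lin}
\eeq
All solutions of this family are therefore elementary.

As an example take $a_1<0$, $\kappa=(n+1)^2/n$ with any $n>0$, and $\alpha\Lambda=1/\kappa-\frac12$. Then $N=2e^{kx}/k^2$ with $k=n+1$ solves (\ref{lin}), and
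\beq
u=\frac2k\,e^{kx},\qquad p=\frac{1-e^{kx}}{\alpha\kappa k}.
\eeq
We set $\rho=e^{-kx/n}$ and rescale $v\to-\kappa v/2$. The metric (\ref{gbh}) becomes
\beq
g=2\,dv\,d\rho-\frac{\rho^2}{\ell^2}\big(1-\rho^{-n}\big)dv^2,\qquad \ell^2=-a_1n(n+1),
\eeq
and the curvature invariants are
\beq
R=\frac{\rho^{-n}-n}{a_1(n+1)},\qquad z^+z^-=-\frac{(1-\rho^{-n})^2}{4a_1^2(n+1)^2}.
\eeq
This is an asymptotically AdS black hole with non-zero torsion, trace-free non-metricity and shear curvature. Its horizon is at $\rho=1$, and $R$ diverges at $\rho=0$.

\section{Full Quadratic Theory/Including the remaining invariants}

It was suggested in \cite{Iosifidis} that further quadratic invariants of torsion and non-metricity would only shift the coefficients. This fails once the shear curvature is present in the action.

Write $\Omega^\pm=\Omega^\pm_ae^a$. The components $t^+$, $A_-$ and $\Omega^+_+$ have boost weight $1$, and $\Omega^+_-$ has weight $3$. Parity maps them to $-t^-$, $A_+$, $\Omega^-_-$ and $\Omega^-_+$. There are thus $6+1$ parity-even quadratic invariants. For $\tau\neq0$ the complete quadratic Lagrangian can be written as
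\begin{gather}
L=r-\Lambda+\tfrac12\alpha r^2+\tfrac12\beta f^2+\gamma z^+z^-+\tau\big(t^+-c_1A_--c_2\Omega^+_+\big)\big(t^-+c_1A_++c_2\Omega^-_-\big)+q, \label{full}\\
q=\mu A_+A_-+\mu_1\big(A_+\Omega^+_++A_-\Omega^-_-\big)+\nu_1\Omega^+_+\Omega^-_-+\nu_3\Omega^+_-\Omega^-_+ .\nonumber
\end{gather}

\begin{theorem}\label{T5}
Let $\nu=\nu_1+\nu_3$ and suppose that $\alpha\beta\gamma\tau\,\nu(\mu_1^2-\mu\nu)\neq0$. Then the germs of analytic solutions of (\ref{full}), at a point with a marked null frame, correspond one-to-one to six arbitrary analytic germs of one variable together with six constants. The theory has three local degrees of freedom.
\end{theorem}

\begin{proof}
Let $B^i=(A,\Omega^+,\Omega^-)$. Since $\alpha\beta\gamma\tau\neq0$, the Legendre transformation in $(F,t)$ is invertible. The action is therefore equivalent to
\beq
\int\big[\tr(\Phi\mathbf R)+XT-W(\Phi,X,B^i_a)\,\eta\big],
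\eeq
and the part of $W$ quadratic in $B$ is $-q$. Its Euler-Lagrange expressions are the 2-forms $\mathcal R$, $\mathcal T$ and the 1-forms $E_a$, $C_\omega$, $C_i$, obtained by varying $\Phi$, $X$, $e^a$, $\omega$, $B^i$ respectively.

The marked frame determines Fermi coordinates $(x^0,x^1)$ of the connection $\omega$, with parallel frames. In this gauge $e^\pm_0=\pm1$ and $\omega_0=0$ everywhere, while $e^\pm_1=1$ and $\omega_1=0$ on $x^0=0$. No gauge freedom remains. On $x^0=0$ we prescribe the six functions $B^i_0$, $B^i_1$. The $dx^1$ components of $E_a=C_\omega=C_i=0$ are then six ordinary differential equations, which determine $(\Phi,X)$ on this line from their six values at the origin.

The equations $\mathcal R=\mathcal T=0$ give $\partial_0$ of $e_1^a$, $\omega_1$ and $B_1^i$ in terms of the fields and $\partial_1B^i_0$. The $dx^0$ components of $E_a=C_\omega=C_i=0$ give $\partial_0\Phi$ and $\partial_0X$ algebraically. We add the equations $\partial_0(C_i)_1=0$ and eliminate from them all time derivatives already determined. They are then of first order, and the coefficient of $\partial_0B_0^j$ is proportional to the Hessian of $q$ with respect to $B_0$. For $B^i=(y,y^+,y^-)\,\xi$ with $\xi=dx^0$ we have
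\beq
q=\xi_+\xi_-\big(\mu y^2+\nu y^+y^-\big)+\mu_1y\big(y^+\xi_+^2+y^-\xi_-^2\big),\qquad
\det\mathrm{Hess}\,q=2\nu(\mu_1^2-\mu\nu)(\xi_+\xi_-)^3 .
\eeq
The determinant is non-zero because $dx^0$ is not null. The Cauchy-Kovalevskaya theorem therefore gives a unique analytic solution of the evolution system. It has $C_i=0$ by construction.

It remains to propagate the other three constraints. The Noether identity of Lorentz invariance expresses $dC_\omega$ linearly through the undifferentiated Euler-Lagrange expressions. That of diffeomorphism invariance does the same for $e^a(V)\,dE_a+\omega(V)\,dC_\omega+B^i(V)\,dC_i$, for every vector $V$. Hence $(C_\omega)_1$ and $(E_a)_1$ obey a linear homogeneous system of ordinary differential equations in $x^0$. Their initial values are zero, so they vanish. Conversely, every analytic solution satisfies the evolution system in this gauge and is determined by its data.
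\end{proof}

\section{Conclusions}

We have reduced 2-dimensional Metric-Affine Gravity, for any Lagrangian of the curvature, the torsion and the Weyl vector, to the single equation (\ref{master}). Two classes with arbitrary nonlinear dependence on the shear curvature turned out to be integrable. In the first the generic solution is algebraic and has no symmetry. In the second it follows from one ordinary differential equation and obeys Birkhoff's theorem.

For the quadratic theory (\ref{S}), apart from the degenerate couplings (\ref{deg}), the regular solutions form a finite-dimensional family exactly when $b_2(a_2-a_3)=0$. Otherwise one degree of freedom propagates. Solutions with Killing horizons exist whenever $\alpha b_1b_2\neq0$. For the complete quadratic action the generic number of degrees of freedom is three, which gives a precise form to the remark of \cite{Obukhov}.

Several questions remain. We have not classified the solutions with $hP\equiv0$, which include the torsion-free vacua, nor the couplings of (\ref{full}) excluded from Theorem \ref{T5}. We have also not decided whether (\ref{master}) admits a Lax pair for special couplings in case (C). The stability and the thermodynamics of the black holes found here would be natural next steps.

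\end{document}
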